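# A short proof of topological recursion for the Gaiotto vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Chidambaram and Umer proved that the Gaiotto vector of $\mathcal W(\mathfrak{gl}_r)$ at self-dual level is computed by topological recursion on the half Seiberg–Witten curve. We give a short proof that runs in the opposite direction. We build a vector from the recursion and show that the Whittaker equations for it say that certain functions of one variable have only removable singularities. The only outside input is the classical symmetry of the Eynard–Orantin differentials. The proof also gives the existence of the Gaiotto vector, and it covers all pairwise distinct parameters, including those for which the ramification is not simple.

## 1. Introduction

Fix $r\ge2$, pairwise distinct $Q_1,\dots,Q_r\in\mathbb C$, and $\Lambda\in\mathbb C^*$.

### 1.1. The Gaiotto vector

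Take variables $t^a_k$ for $1\le a\le r$ and $k\ge1$, with $\deg t^a_k=k$. Let $\mathcal V_d$ be the space of homogeneous polynomials of degree $d$ over $\mathbb C(\!(\hbar)\!)$, and let $\mathcal V=\prod_{d\ge0}\mathcal V_d$. The Heisenberg modes act by
$$
J^a_k=\hbar\frac{\partial}{\partial t^a_k},\qquad J^a_0=Q_a,\qquad J^a_{-k}=k\,t^a_k\qquad(k\ge1).
$$
Put $J^a(x)=\sum_{k\in\mathbb Z}J^a_kx^{-k}$. The modes of $\mathcal W(\mathfrak{gl}_r)$ are defined by
$$
W(u,x)=\prod_{a=1}^r\bigl(u+J^a(x)\bigr)=u^r+\sum_{i=1}^r\sum_{k\in\mathbb Z}W^i_k\,u^{r-i}x^{-k}.
$$
The $r$ factors commute, and $W^i_k:\mathcal V_d\to\mathcal V_{d-k}$ is given by a finite sum.

A *Gaiotto vector* is an element $\Gamma=\sum_d\Gamma_d$ of $\mathcal V$ with $\Gamma_0=1$ and $W^i_k\Gamma=\delta_{i,r}\delta_{k,1}\Lambda^r\,\Gamma$ for all $i$ and all $k\ge1$. These Whittaker equations say that
$$
\bigl(W(u,x)-\Lambda^r/x\bigr)\Gamma\quad\text{contains no negative power of }x. \tag{1}
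$$

A vector has a *genus expansion* if it equals $e^F$ with
$$
F=\sum_{g\ge0,\ n\ge1}\frac{\hbar^{g-1}}{n!}\sum_{\mathbf a,\mathbf k}\Phi_{g,n}[\mathbf a;\mathbf k]\;t^{a_1}_{k_1}\cdots t^{a_n}_{k_n}, \tag{2}
$$
where the complex numbers $\Phi_{g,n}[\mathbf a;\mathbf k]$ are symmetric in the pairs $(a_j,k_j)$. Its *correlators* are
$$
\phi^{\mathbf a}_{g,n}=\Bigl(\sum_{\mathbf k}\frac{\Phi_{g,n}[\mathbf a;\mathbf k]}{x_1^{k_1}\cdots x_n^{k_n}}+\delta_{g,0}\delta_{n,1}Q_{a_1}+\delta_{g,0}\delta_{n,2}\delta_{a_1,a_2}\frac{x_1x_2}{(x_1-x_2)^2}\Bigr)\prod_{j=1}^n\frac{dx_j}{x_j}. \tag{3}
$$

### 1.2. The curve and the recursion

The half Seiberg–Witten curve $\prod_a(y-Q_a/x)+(-\Lambda)^r/x^{r+1}=0$ is uniformised by $z\in\mathbb P^1$:
$$
x(z)=-\frac{\Lambda^r}{D(z)},\qquad y(z)=\frac z{x(z)},\qquad D(z)=\prod_{a=1}^r(Q_a-z).
$$
Let $R\subset\mathbb C$ be the set of zeros of $D'$, and put $x_*=\max_{\rho\in R}|x(\rho)|$. The disc $U=\{|x|>x_*\}\cup\{\infty\}$ contains no critical value. So $x(z)$ has $r$ inverse branches $z_a:U\to\mathbb C$ with disjoint images, labelled by $z_a(\infty)=Q_a$. Set
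$$
\theta=\frac{dx}x=-\frac{D'(z)}{D(z)}\,dz,\qquad \omega_{0,1}=y\,dx=z\,\theta,\qquad \omega_{0,2}=\frac{dz_1dz_2}{(z_1-z_2)^2}.
$$

Call $Q$ *simple* if all zeros of $D'$ are simple. In that case let $z\mapsto\tilde z$ be the local involution near $\rho\in R$ that preserves $x$. Topological recursion defines the *stable* differentials, those $\omega_{g,n}$ with $2g-2+n>0$, by
$$
\omega_{g,n+1}(z_0,T)=\sum_{\rho\in R}\operatorname*{Res}_{z=\rho}\frac{\frac12\int_{\tilde z}^{z}\omega_{0,2}(\cdot,z_0)}{\omega_{0,1}(z)-\omega_{0,1}(\tilde z)}\Bigl(\omega_{g-1,n+2}(z,\tilde z,T)+\sum^{\text{no }\omega_{0,1}}_{\substack{g_1+g_2=g\\T_1\sqcup T_2=T}}\omega_{g_1,1+|T_1|}(z,T_1)\,\omega_{g_2,1+|T_2|}(\tilde z,T_2)\Bigr), \tag{4}
$$
where $T$ consists of $n$ points.

### 1.3. The theorem

**Theorem 1.** *Let $Q_1,\dots,Q_r$ be pairwise distinct. There is a unique Gaiotto vector, and it has a genus expansion. There are symmetric rational differentials $\omega_{g,n}$, independent of $\Lambda$ in the coordinate $z$, with the following properties.*

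*(a) The differentials $\omega_{0,1}$ and $\omega_{0,2}$ are those above. The stable $\omega_{g,n}$ have poles only where an argument lies in $R$.*

*(b) For the Gaiotto vector, the series in (3) converge on $U^n$, and*
$$\phi^{\mathbf a}_{g,n}(x_1,\dots,x_n)=\omega_{g,n}\bigl(z_{a_1}(x_1),\dots,z_{a_n}(x_n)\bigr).$$

*(c) For simple $Q$, the stable $\omega_{g,n}$ are given by (4). For every other $Q$, they are the limits of those for simple parameters.*

This contains the main theorem of Borot, Chidambaram and Umer [BCU, §2.2, Theorem 2.3]. Indeed, $z_a(x)$ depends on $x$ and $\Lambda$ only through $\Lambda^r/x$, so the expansion in (b) is also the expansion at $\Lambda=0$. Also, $z$ trivialises the family of curves, so the $\omega_{g,n}$ are relative differentials, analytic in $\Lambda\in\mathbb C^*$.

Two details of the formulation in [BCU] need adjusting. First, $y\,dx$ has a double pole at $z=\infty$ besides the poles listed there. Second, distinct $Q_a$ do not force simple ramification when $r\ge3$, as the $r$-th roots of unity show. Formula (4) is undefined for such $Q$, but (a) and (b) still hold.

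### 1.4. Previous work and what is new

The existence of the Gaiotto vector goes back to Schiffmann–Vasserot [SV] and Maulik–Okounkov [MO]. Its genus expansion for formal $\Lambda$ was obtained from Airy structures in [BBCC]. The only proof of the relation with (4) that I know is the one in [BCU, §3]. It starts from the vector of [BBCC] and has four stages:

1. It solves for $\phi_{0,1}$ and then, by a longer calculation with projection operators, for $\phi_{0,2}$.
2. It continues the stable correlators analytically and locates their poles, by induction and contour integration.
3. It extracts local loop equations from the continued constraints.
4. It invokes the theorem of [BEO] that solves such loop equations.

The authors describe the converse direction as a priori not easy, and note that it can be done by following their proof backwards [BCU, §2.4.1].

We show that the converse has a short direct proof, which suffices because uniqueness is elementary. We never solve for $\phi_{0,1}$ or $\phi_{0,2}$, and we never continue a formal series analytically. The main device is to use fully disconnected correlators. For these, the local loop equations and the Whittaker equations are both linear. All $(g,n)$ can then be treated at once, and the sheets that do not meet at a ramification point are just additional arguments. The proof for simple $Q$ occupies §§2–4, and §5 removes that assumption.

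Several ingredients have precedents.

- Proving $\mathcal W$-constraints by checking regularity at critical values is the strategy of Bakalov and Milanov [BM].
- Lemma 2 is the usual triangularity argument for Airy structures [KS, BBCC].
- Lemma 3 is a disconnected form of the standard loop equations [EO], [BEO, Proposition 2.8].
- Pole analyses of sums over sheets, related to Proposition 4, appear in [BE] and [EGMO, Theorem 4.1]. Virasoro constraints at the poles of $x$ are derived from the recursion in [GZ].

We use none of these results. We use only the following classical fact.

**Symmetry** [EO, Theorem 4.6]. *Let $X(z),Y(z)$ be a rational parametrisation of a plane curve. Suppose the zeros of $dX$ are simple and $dY$ is regular and nonzero at them. Then the differentials produced by (4) from $\omega_{0,1}=Y\,dX$ and $\omega_{0,2}$, with the sum taken over the zeros of $dX$, are symmetric in all their arguments.*

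For simple $Q$ this applies with $X=D(z)$ and $Y=-z/D(z)$. These functions give the same $\omega_{0,1}$, the same set $R$ and the same involutions as in §1.2.

## 2. Uniqueness

Put $c_a=\prod_{b\ne a}(Q_b-Q_a)^{-1}$.

**Lemma 2.** *There is a vector $\Gamma(Q)$ such that, for all pairwise distinct $Q_a$, any Gaiotto vector equals $\Gamma(Q)$. Its part of degree $d$ is $\Lambda^{rd}$ times a polynomial in the $t^a_k$ with coefficients in $\mathbb C[Q_1,\dots,Q_r,c_1,\dots,c_r](\!(\hbar)\!)$.*

*Proof.* For $k\ge1$, the coefficient of $x^{-k}$ in $c_aW(-Q_a,x)$ is $J^a_k+H^a_k$, where $H^a_k$ is a linear combination of products of at least two nonzero modes. So (1) gives
$$(J^a_k+H^a_k)\Gamma_d=\delta_{k,1}c_a\Lambda^r\,\Gamma_{d-1}.$$
Apply $J^a_{-k}$ and sum over $a$ and $k$. Since $\sum J^a_{-k}J^a_k=\hbar d$ on $\mathcal V_d$, we get
$$
(\hbar d+K)\Gamma_d=\Lambda^r\sum_ac_at^a_1\,\Gamma_{d-1},\qquad K=\sum_{a,k}J^a_{-k}H^a_k .
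$$
Give each $t^a_k$ *weight* 1 and give $\hbar$ weight 2. Every nonzero mode raises weight by 1, so $K/\hbar$ raises it by at least 1. As $\mathcal V_d$ is spanned by finitely many monomials, the geometric series for $(\hbar d+K)^{-1}$ converges $\hbar$-adically on $\mathcal V_d$ for $d\ge1$. This determines $\Gamma_d$ from $\Gamma_{d-1}$ by a formula of the stated kind. ∎

In particular, it makes no difference whether $\Lambda$ is a number or a formal variable.

## 3. Removable singularities

In §§3–4, $Q$ is simple and the stable $\omega_{g,n}$ are *defined* by (4). Written in the coordinate $z$, that formula does not involve $\Lambda$. Each stable $\omega_{g,n}$ is a finite linear combination of products
$$
\prod_{j=1}^n\frac{dz_j}{(z_j-\rho_j)^{m_j}},\qquad \rho_j\in R,\quad 2\le m_j\le m(g,n), \tag{5}
$$
with a bound $m(g,n)$ independent of $Q$. This is read off inductively from (4). The denominator $(z-\tilde z)\theta$ has exactly a double zero, so the residue involves a bounded number of Taylor coefficients of $\omega_{0,2}$ at $\rho$.

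Define rational functions $w_{g,n}=\omega_{g,n}/\bigl(\theta(z_1)\cdots\theta(z_n)\bigr)$, so that $w_{0,1}(z)=z$. For finite sets of points in $\mathbb C\setminus R$, put
$$
w(B)=\sum_{g\ge0}\hbar^{g+|B|-1}w_{g,|B|}(B),\qquad M(S)=\sum_{\pi}\prod_{B\in\pi}w(B). \tag{6}
$$
Here $\pi$ runs over the set partitions of $S$, and $M(\emptyset)=1$. All analytic statements are meant coefficient by coefficient in $\hbar$ and $u$. Each coefficient of $M$ is a finite sum, and it is holomorphic while its arguments are distinct points of $\mathbb C\setminus R$.

**Lemma 3.** *Let $\rho\in R$ and let $S\subset\mathbb C\setminus R$ be finite. Then $M(z,S)+M(\tilde z,S)$ and $M(z,\tilde z,S)$ are holomorphic at $z=\rho$.*

*Proof.* Sort the partitions by the set $T\subseteq S$ of points that share a block with $z$ or $\tilde z$. The two functions become $\sum_TL_i(T)\,M(S\setminus T)$ for $i=1,2$, where
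$$
L_1(T)=w(z,T)+w(\tilde z,T),\qquad L_2(T)=w(z,\tilde z,T)+\sum_{T_1\sqcup T_2=T}w(z,T_1)\,w(\tilde z,T_2).
$$
Fix $T$, put $n=|T|$, and let $\ell_i$ be the coefficient of $\hbar^{g+n}$ in $L_i(T)$. We show that $\ell_1$ and $\ell_2$ are holomorphic at $\rho$. If $g=n=0$, they are $z+\tilde z$ and $z\tilde z$.

Otherwise, put $f(z)=w_{g,n+1}(z,T)$. Let $A(z)=A(\tilde z)$ be the sum of the terms of $\ell_2$ with no factor $w_{0,1}$, so that $\ell_2=A(z)+\tilde zf(z)+zf(\tilde z)$. In terms of $h(z)=f(z)-A(z)/(z-\tilde z)$, we have
$$
\ell_1=h(z)+h(\tilde z),\qquad \ell_2=\tilde z\,h(z)+z\,h(\tilde z). \tag{7}
$$

We claim that $h\theta$ is holomorphic at $\rho$. If $(g,n)=(0,1)$, then $A=0$ and the claim is clear from the formula for $\omega_{0,2}$. In the remaining cases, (4) reads
$$
f(z_0)\,\theta(z_0)=\sum_{\rho'\in R}\operatorname*{Res}_{z=\rho'}\frac12\Bigl(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\tilde z}\Bigr)\eta(z),\qquad \eta=\frac{A\,\theta}{z-\tilde z}.
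$$
The form $\eta$ is odd under the involution, and residues are invariant under it. So each summand equals $\operatorname{Res}_{z=\rho'}\frac{dz_0}{z_0-z}\eta(z)$, which is the principal part of $\eta$ at $\rho'$. Hence $h\theta=f\theta-\eta$ is holomorphic at $\rho$, as claimed.

Since $\theta$ has a simple zero at $\rho$, the function $h$ has at most a simple pole there. The two functions in (7) therefore have at most simple poles. They are invariant under the involution, so they have no pole. ∎

Write $\mathfrak f(x)$ for the fibre of $x(z)$ over the value $x$.

**Proposition 4.** *Let $S$ be a finite set of points $s$ with $x_*<|x(s)|<\infty$, and put*
$$
E_S(x)=\sum_{Z\subseteq\mathfrak f(x)}u^{r-|Z|}M(S,Z).
$$
*Then $E_S(x)-\Lambda^rM(S)/x$ extends holomorphically to the disc $|x|<\min_{s\in S}|x(s)|$, which is all of $\mathbb C$ if $S=\emptyset$.*

*Proof.* In this disc the fibre avoids $S$. Since $E_S$ is symmetric in the points of the fibre, it is single-valued and holomorphic away from $x(R)$ and $0$.

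*A critical value $c\in x(R)$.* Let $p_1,\dots,p_m$ be the distinct points over $c$. For $\xi\ne c$ near $c$, let $C_l(\xi)$ be the part of $\mathfrak f(\xi)$ near $p_l$. It is a single point if $p_l\notin R$, and a pair $\{z,\tilde z\}$ if $p_l\in R$. Let these parts move independently:
$$
G(\xi_1,\dots,\xi_m)=\sum_{Z\subseteq C_1(\xi_1)\cup\dots\cup C_m(\xi_m)}u^{r-|Z|}M(S,Z).
$$
This function is holomorphic on a product of small punctured discs.

Fix all variables except $\xi_l$. If $p_l\notin R$, then $G$ is bounded as $\xi_l\to c$. If $p_l\in R$, then $G$ is a combination of terms $M(S')$, $M(z,S')+M(\tilde z,S')$ and $M(z,\tilde z,S')$ with $S'$ fixed, so it is bounded by Lemma 3. Thus the Laurent series of $G$ has no negative power of any $\xi_l-c$. It follows that $E_S(x)=G(x,\dots,x)$ is holomorphic at $c$.

*The origin.* The fibre consists of the roots $\zeta_1,\dots,\zeta_r$ of $D(z)+\Lambda^r/x$. Hence
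$$\zeta_1\cdots\zeta_r=Q_1\cdots Q_r+\Lambda^r/x .$$
As $x\to0$, these roots are asymptotic to the $r$ distinct $r$-th roots of $-(-\Lambda)^r/x$. So every $\zeta_a$, and every difference $\zeta_a-\zeta_b$ with $a\neq b$, has exact order $|x|^{-1/r}$.

We have $dz/\theta=O(z)$ at $z=\infty$. By (5) and the formula for $\omega_{0,2}$, every factor $w_{g,n}$ occurring in $E_S$ is therefore bounded, except for $w_{0,1}(\zeta_a)=\zeta_a$. The terms containing all $r$ unbounded factors add up to $\zeta_1\cdots\zeta_r\,M(S)$. Every other term contains at most $r-1$ of them. Thus
$$E_S(x)-\Lambda^rM(S)/x=O\bigl(|x|^{-(r-1)/r}\bigr).$$
This is $o(1/|x|)$, so the singularity at $0$ is removable. ∎

## 4. Proof of Theorem 1 for simple $Q$

Pull back $\omega_{g,n}$ to $U^n$ by the branches $z_{a_1},\dots,z_{a_n}$. Subtract $Q_{a_1}dx_1/x_1$ if $(g,n)=(0,1)$, and subtract $\delta_{a_1,a_2}dx_1dx_2/(x_1-x_2)^2$ if $(g,n)=(0,2)$. The result is a holomorphic differential on $U^n$. For $(0,2)$ this holds because, in any local coordinate $\xi$, and in particular for $\xi=1/x$, the form $\omega_{0,2}$ is $d\xi_1d\xi_2/(\xi_1-\xi_2)^2$ plus a holomorphic term.

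Taylor expansion in the $1/x_j$ therefore *defines* symmetric numbers $\Phi_{g,n}[\mathbf a;\mathbf k]$ for which the identity in (b) holds. Let $\Gamma=e^F$, with $F$ given by (2). By Lemma 2, it only remains to prove that this $\Gamma$ satisfies (1).

For an operator $O$, write $\langle O\rangle=(O\Gamma)|_{t=0}$.

**Lemma 5 (Wick's formula).** *Suppose that $x_*<|x_j|<\infty$ for all $j$, and that $|x_i|>|x_j|$ whenever $i<j$ and $a_i=a_j$. Then*
$$
\bigl\langle J^{a_1}(x_1)\cdots J^{a_n}(x_n)\bigr\rangle=M\bigl(z_{a_1}(x_1),\dots,z_{a_n}(x_n)\bigr),
$$
*and the Laurent series on the left converges absolutely.*

*Proof.* Write $J^a(x)=Q_a+\nabla^a(x)+\sum_{k\ge1}k\,t^a_kx^k$, where $\nabla^a(x)=\hbar\sum_{k\ge1}x^{-k}\partial/\partial t^a_k$. Move every multiplication by a variable $t^a_k$ to the left, where it vanishes at $t=0$. This gives a sum over collections of disjoint pairs $i<j$, in which each pair contributes the commutator
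$$
\hbar\,\delta_{a_i,a_j}\sum_{k\ge1}k\Bigl(\frac{x_j}{x_i}\Bigr)^k=\hbar\,\delta_{a_i,a_j}\frac{x_ix_j}{(x_i-x_j)^2}.
$$
Each unpaired index $j$ contributes either the scalar $Q_{a_j}$ or the derivation $\nabla^{a_j}(x_j)$. By the Leibniz rule, the derivations acting on $e^F$ give a sum over set partitions, in which a block $B$ contributes
$$
\Bigl(\prod_{j\in B}\nabla^{a_j}(x_j)\Bigr)F\,\Big|_{t=0}=\sum_g\hbar^{g+|B|-1}\sum_{\mathbf k}\Phi_{g,|B|}[\mathbf a_B;\mathbf k]\prod_{j\in B}x_j^{-k_j}.
$$
The scalars and the commutators are exactly the two extra terms in (3), for blocks of size one and two. The total is therefore (6). ∎

Now take any $n\ge0$, any $a_1,\dots,a_n$, and
$$x_*<|x|<|x_n|<\dots<|x_1|<\infty.$$
Put $S=\{z_{a_1}(x_1),\dots,z_{a_n}(x_n)\}$. The currents in each term of $W(u,x)$ have distinct upper indices, so Lemma 5 allows them to share the argument $x$. It gives
$$
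\bigl\langle J^{a_1}(x_1)\cdots J^{a_n}(x_n)\,\bigl(W(u,x)-\Lambda^r/x\bigr)\bigr\rangle=E_S(x)-\Lambda^rM(S)/x .
$$
By Proposition 4, this Laurent series contains no negative power of $x$. Its coefficient of $x_1^{-k_1}\cdots x_n^{-k_n}$, with all $k_j\ge1$, is
$$
\hbar^n\frac{\partial^n}{\partial t^{a_1}_{k_1}\cdots\partial t^{a_n}_{k_n}}\bigl(W(u,x)-\Lambda^r/x\bigr)\Gamma\,\Big|_{t=0}.
$$
Up to nonzero factors, these are all the Taylor coefficients in $t$ of $(W(u,x)-\Lambda^r/x)\Gamma$. This proves (1), and hence Theorem 1 for simple $Q$. ∎

## 5. Proof of Theorem 1 for all pairwise distinct $Q_a$

Simple tuples are dense, because the discriminant of $D'$ is a polynomial in $Q$ that is nonzero for distinct real $Q_a$, by Rolle's theorem. By Lemma 2, the coefficients of $\Gamma(Q)$ and of $\log\Gamma(Q)$ are continuous on the set of all pairwise distinct tuples. So equation (1) and the genus expansion (2) hold on that whole set, and the $\Phi_{g,n}$ are continuous. The branches $z_a$ depend holomorphically on $Q$, so (b) also extends for $(g,n)=(0,1)$ and $(0,2)$.

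Let $(g,n)$ be stable and put $m=m(g,n)$. For simple $Q$, (5) gives
$$
\omega_{g,n}=N(z_1,\dots,z_n)\prod_j\frac{dz_j}{D'(z_j)^m}, \tag{8}
$$
where $N$ is a polynomial of degree at most $m(r-1)-2$ in each variable. Substituting $1/x_j=-D(z_j)/\Lambda^r$ turns (b) into the identity
$$
N=\sum_{\mathbf k}\Phi_{g,n}[\mathbf a;\mathbf k]\prod_j\Lambda^{-rk_j}\bigl(-D(z_j)\bigr)^{k_j-1}D'(z_j)^{m+1} \tag{9}
$$
of power series in the $z_j-Q_{a_j}$.

Each coefficient on the right is a finite sum, and is continuous at all pairwise distinct tuples. Since the degree of $N$ is bounded, $N$ extends continuously to all such tuples, with the same degree bound, and (9) remains true for every $\mathbf a$.

Define $\omega_{g,n}$ there by (8). It is the limit required in (c), so it is symmetric and independent of $\Lambda$. The degree bound excludes poles at infinity, which gives (a). Its pullback is thus holomorphic on $U^n$, and (9) gives (b). This completes the proof of Theorem 1. ∎

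## 6. A complement: the CDO vector

The same argument gives, for generic parameters, the companion result [BCU, §2.3] on the Whittaker vector of Chidambaram, Dołęga and Osuga [CDO]. Take
$$
x(z)=-\Lambda^r\,\frac{\prod_{a=1}^r(P_a+z)}{\prod_{a=1}^{r-1}(Q_a-z)},\qquad y=\frac zx .
$$
Assume that $-P_1,\dots,-P_r,Q_1,\dots,Q_{r-1}$ are pairwise distinct and that the zeros of $dx$ are simple. Let $R$ be the set of these zeros.

Put $\lambda=(-\Lambda)^{-r}$ and $Q_r=-\sum_aP_a-\sum_{a<r}Q_a$. Replace $J^r(x)$ by $J^r(x)+\lambda x$, call the resulting product $\widetilde W(u,x)$, and add $\lambda\,dx$ to $\phi^{\,r}_{0,1}$. The CDO equations for a vector with $\Gamma_0=1$ say that
$$
\Bigl(\widetilde W(u,x)-\prod_a(u-P_a)\Bigr)\Gamma\quad\text{contains only positive powers of }x. \tag{10}
$$

**Theorem 6.** *Under these assumptions, (10) has a unique solution with $\Gamma_0=1$. It has a genus expansion, and its correlators are the expansions over $x=\infty$ of the differentials of topological recursion on this curve.*

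*Proof.* The branches at infinity are $z_a(x)=\delta_{a,r}\lambda x+Q_a+O(1/x)$; for $a=r$ this follows from the sum of the roots. Symmetry applies with $X=x$ and $Y=y$. The construction of $\Gamma$, Lemmas 3 and 5, and the treatment of the critical values in Proposition 4 are unchanged.

As $x\to0$, the fibre tends to the distinct points $-P_a$, which are poles of $\theta$. So every factor other than $w_{0,1}$ with an argument in the fibre tends to zero. Thus $E_S$ is holomorphic at $0$, with $E_S(0)=\prod_a(u-P_a)\,M(S)$. As in §4, this gives (10).

For uniqueness, write $\widetilde W=W+\lambda xW'$ with $W'=\prod_{a<r}(u+J^a(x))$. Suppose two solutions differ, and let $v\in\mathcal V_d$, $d\ge1$, be the lowest nonzero component of their difference. For $k\geq1$, the degree $d-k$ part of the coefficient of $x^{1-k}$ in (10) gives $[x^{-k}]W'(u,x)\,v=0$. The coefficient of $u^{r-1}x^{-k}$ gives $\sum_aJ^a_kv=0$.

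Let $v_0\neq0$ be the lowest-weight part of $v$. Setting $u=-Q_a$ as in Lemma 2 gives $J^a_kv_0=0$ for all $a<r$ and $k\geq1$, and hence also for $a=r$. So $v_0$ does not depend on the $t^a_k$, which contradicts $d\ge1$. ∎
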